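\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sset}{\mathcal{S}_{x_0,p_0}(\Gamma_-)}

\begin{document}

\title{Recovery of the Doping Profile in Vlasov-Poisson by Momentum Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai, Li and Sun proved that the albedo operator of the stationary Vlasov-Poisson system determines the doping profile. We give a short proof of their theorem. An integration by parts against an explicit test function shows that the total momentum gained by a fast beam determines a line integral of the electric field. No particle trajectory enters this argument. The well-posedness of the forward problem is proved as well, from a single comparison estimate.
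\end{abstract}

\maketitle

\section{Introduction}

The inverse doping problem asks whether the density of impurities inside a semiconductor can be found from measurements on its surface. It has mostly been studied for drift-diffusion models, see for example \cite{BEMP,IM}. A numerical study of a kinetic model appears in \cite{CGR}. For the Vlasov-Poisson system, uniqueness was established by Lai, Li and Sun \cite{LLS}, and theirs is the only proof known to us. The purpose of this paper is to give a simpler one.

\subsection{Mathematical problem setup and main result}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex open set with $C^2$ boundary and outer unit normal $n_x$. Put $\Gamma_\pm=\{(x,v)\in\partial\Omega\times\R^d:\ \pm v\cdot n_x>0\}$. Given a doping profile $N$ and an inflow $\psi$, the electron distribution $f(x,v)$ solves
\begin{equation}\label{eq:VP}
\left\{\begin{array}{ll}
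v\cdot\nabla_xf+E_f\cdot\nabla_vf=0 & \text{in }\Omega\times\R^d,\\[2pt]
E_f=\nabla\phi,\quad -\Delta\phi=N-\rho_f & \text{in }\Omega,\\[2pt]
\phi|_{\partial\Omega}=0,\quad f|_{\Gamma_-}=\psi,
\end{array}\right.
\qquad\text{where }\rho_f=\int_{\R^d}f\,dv .
\end{equation}
Fix any constants $c_0,c_0'>0$. For $(x_0,p_0)\in\Gamma_-$, let $\Sset$ consist of the functions $\psi\in W^{1,\infty}(\Gamma_-)$ with
\[
0\le\psi\le1,\qquad \|\nabla_{x,v}\psi\|_\infty\le c_0'|p_0|,\qquad
\operatorname{supp}\psi\subset B\Big(x_0,\frac{c_0}{|p_0|}\Big)\times B\Big(p_0,\frac{c_0}{|p_0|}\Big).
\]
We call a solution $f\in W^{1,\infty}(\Omega\times\R^d)$ of \eqref{eq:VP} a \emph{beam solution} if
\begin{equation}\label{eq:beam}
0\le f\le1,\qquad\text{and}\qquad \dist(x,\,x_0+\R p_0)+|v-p_0|\le|p_0|^{-1/2}\quad\text{on }\operatorname{supp}f .
\end{equation}
Theorem~\ref{thm:forward} shows that each $\psi\in\Sset$ has exactly one beam solution when $|p_0|$ is large. The albedo operator is $\Lambda_N(\psi)=f|_{\Gamma_+}$. This is the operator of \cite{LLS}, because the solution constructed there satisfies \eqref{eq:beam}, even with $O(|p_0|^{-1})$ in place of $|p_0|^{-1/2}$.

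\begin{thm}[Lai, Li and Sun \cite{LLS}]\label{thm:main}
Let $\Omega$ be as above and $N_1,N_2\in W^{1,\infty}(\Omega)$. Assume that $\Lambda_{N_1}=\Lambda_{N_2}$ on $\Sset$ whenever $(x_0,p_0)\in\Gamma_-$ and $|p_0|$ is large enough. Then $N_1=N_2$.
\end{thm}

The threshold for $|p_0|$ may depend on $x_0$ and $p_0/|p_0|$. Strict convexity, which is assumed in \cite{LLS}, will not be needed.

Concentrated inflows are a standard tool in inverse transport theory \cite{CS}. That the deflection of a fast particle determines the X-ray transform of the force is a theorem of Novikov \cite{Novikov}, with a quantum counterpart in \cite{EW}. The proof in \cite{LLS} carries this over to \eqref{eq:VP} by following one particle. It locates that particle in the outflow, compares its path with a straight line, and estimates the difference of the two exit times. Its forward theory rests on formulas and bounds for all first derivatives of the backward exit time, position and velocity, and on pointwise bounds for derivatives of the Green's function.

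From \cite{LLS} we keep the fast beams, the smallness of their own field, the use of a contraction, and the final reduction to the X-ray transform. The main change is that we measure the momentum of the whole beam. Let $s$ be the coordinate along the beam, and let $G(s)$ be a primitive along its axis of the field generated by $N$. Then
\[
|p_0|\,v-G(s)
\]
is almost conserved. Testing the Vlasov equation with it gives the line integral of the field directly, using only that the field is continuous. The same physical principle is used in electron microscopy, where fields are read off from the mean momentum transferred to the probe \cite{Muller}. Integrated fluxes of fast beams also appear in \cite{LL}, for the recovery of collision kernels.

Section~\ref{sec:forward} fixes notation and shows that $\Lambda_N$ is well defined. There one Gronwall estimate gives the Lipschitz bound, the contraction and the uniqueness together. Section~\ref{sec:inverse} proves Theorem~\ref{thm:main} and can be read immediately after Section~\ref{sec:notation}.

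\section{The forward problem}\label{sec:forward}

\subsection{Notation}\label{sec:notation}

Fix $x_0\in\partial\Omega$ and a unit vector $\theta$ with $\theta\cdot n_{x_0}<0$. Let $p_0=\lambda\theta$, where $\lambda$ is always taken large. The constants $C,c>0$ and the threshold for $\lambda$ may depend on $\Omega,x_0,\theta,c_0,c_0',N$ and on the number $M$ below, but not on $\lambda$ or $\psi$. Put $R=\operatorname{diam}\Omega$, and use the coordinates
\[
x=x_0+s\theta+y,\qquad s\in\R,\quad y\perp\theta .
\]
Since $\Omega$ lies strictly on one side of each tangent plane, the axis $\{y=0\}$ meets $\partial\Omega$ only at $x_0$ and at one other point $x_1=x_0+L\theta$, and $\theta\cdot n_{x_1}>0$.

For $1<q<\infty$ and $g\in L^q(\Omega)$, the equation $-\Delta u=g$ has a unique solution $u\in W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$, and $\|u\|_{W^{2,q}}\le C_q\|g\|_{L^q}$ \cite[Theorem 9.15, Lemma 9.17]{GT}. We write $E[g]=\nabla u$, so that $E_f=E[N]-E[\rho_f]$. Morrey's inequality with $q=2d$ gives
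\begin{equation}\label{eq:elliptic}
\|E[g]\|_{C^{0,1/2}(\overline\Omega)}\le C\|g\|_\infty .
\end{equation}

\subsection{Properties of the characteristics}

The function $\delta(x)=\dist(x,\partial\Omega)$ is concave on $\Omega$. The axis crosses $\partial\Omega$ transversally, so there are $r>0$ and $C^1$ functions $a(y)<b(y)$ such that, within the cylinder $\{|y|\le2r\}$, the domain $\Omega$ is given by
\[
\alpha(x):=s-a(y)>0,\qquad \beta(x):=b(y)-s>0 .
\]
For $x\in\Omega$ with $|y|\le r$, and for $|v-p_0|\le1$, we have
\begin{equation}\label{eq:tube}
v\cdot\nabla\alpha\ge\lambda/2,\qquad v\cdot\nabla\beta\le-\lambda/2,\qquad \delta\ge c\min(\alpha,\beta).
\end{equation}
The last inequality holds because either $\delta(x)\ge r$, or one of the Lipschitz functions $\alpha,\beta$ vanishes at a boundary point nearest to $x$.

Fix $M>0$, and call a field $E\in C(\overline\Omega)\cap C^1(\Omega)$ \emph{admissible} if $|E|\le M$. For $z=(x,v)\in\Omega\times B(p_0,1)$, let $Z=(X,V)$ solve
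\[
\dot X=V,\qquad \dot V=E(X),\qquad Z(0)=z .
\]
As long as $X\in\Omega$ and $|t|\le2R/\lambda$, we have $|V-v|\le 2RM/\lambda$, hence $V\cdot\theta>\lambda/2$. Going backward, $X$ therefore first reaches $\partial\Omega$ at a time $-t_-$ with $0<t_-\le2R/\lambda$. On the way, $V$ and the $y$-coordinate of $X$ change by at most $C/\lambda$. Put $z_-=Z(-t_-)\in\overline{\Gamma_-}$.

Let $\psi\in\Sset$. For large $\lambda$ its support is compact in $\Gamma_-$, so its extension by zero to $\partial\Omega\times\R^d$ is $C\lambda$-Lipschitz. Define $F_E(z)=\psi(z_-)$ if $v\in B(p_0,1)$, and $F_E(z)=0$ otherwise. Then
\begin{equation}\label{eq:support}
0\le F_E\le1,\qquad\text{and}\qquad |y|+|v-p_0|\le C/\lambda\quad\text{on }\operatorname{supp}F_E .
\end{equation}

\begin{lem}\label{lem:compare}
Let $E,E'$ be admissible, with $|\nabla E|\le M\delta^{-1/2}$. Then for all $z,z'\in\Omega\times\R^d$,
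\[
|F_E(z)-F_{E'}(z')|\le C\lambda\eta,\qquad\text{where }\eta=|z-z'|+\|E-E'\|_\infty .
\]
\end{lem}

\begin{proof}
We may assume that $\eta\le1/\lambda$ and that one of the two values is nonzero. By \eqref{eq:support}, the backward characteristics $Z$ of $(z,E)$ and $Z'$ of $(z',E')$ then stay in a set $\{|y|+|v-p_0|\le C/\lambda\}$, where \eqref{eq:tube} applies.

Let $\tau=\min(t_-,t_-')$ and $-\tau<t<0$. At both $X(t)$ and $X'(t)$ we have $\alpha\ge\lambda(t+\tau)/2$ and $\beta\ge\lambda|t|/2$. Hence $\delta\ge h(t):=c\lambda\min(t+\tau,|t|)$ at these two points, and by concavity on the segment joining them. It follows that
\[
|\dot Z-\dot Z'|\le(1+Mh^{-1/2})\,|Z-Z'|+\eta .
\]
Since $\int_{-\tau}^0h^{-1/2}\,dt\le C\sqrt{\tau/\lambda}\le C$, Gronwall's inequality gives $|Z-Z'|\le C\eta$ on $[-\tau,0]$.

At time $-\tau$, one of $X,X'$ lies on $\partial\Omega$. There $\beta>0$, so $\alpha=0$, and thus $\alpha\le C\eta$ at the other point. By \eqref{eq:tube}, $|t_--t_-'|\le C\eta/\lambda$. As $|\dot Z|,|\dot Z'|\le2\lambda$, we obtain $|z_--z_-'|\le C\eta$. The Lipschitz bound for $\psi$ finishes the proof.
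\end{proof}

\subsection{Proof of the well-posedness}

The weight $\delta^{-1/2}$ in Lemma~\ref{lem:compare} spares us any bound on second derivatives of $\phi$ at the boundary. The following standard consequence of interior regularity is enough.

\begin{lem}\label{lem:field}
If $g\in W^{1,\infty}(\Omega)$, then $E[g]\in C^1(\Omega)$ and $|\nabla E[g]|\le C\|g\|_{W^{1,\infty}}\,\delta^{-1/2}$.
\end{lem}

\begin{proof}
By \cite[Lemma 4.2, Theorem 4.6]{GT}, a bounded solution of $-\Delta w=g$ in $B=B(x,\delta(x))$ is $C^2$ and satisfies
\[
|\nabla^2w(x)|\le C\big(\delta(x)^{-2}\sup\nolimits_B|w|+\|g\|_{W^{1,\infty}}\big).
\]
Write $E[g]=\nabla u$, and let $w$ be $u$ minus its first-order Taylor polynomial at $x$. Then $\nabla^2w=\nabla E[g]$, and $\sup_B|w|\le C\|g\|_\infty\delta(x)^{3/2}$ by \eqref{eq:elliptic}.
\end{proof}

\begin{thm}\label{thm:forward}
Let $N\in W^{1,\infty}(\Omega)$. If $\lambda$ is large, then \eqref{eq:VP} has exactly one beam solution for each $\psi\in\Sset$.
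\end{thm}

\begin{proof}
Let $\mathcal D$ be the set of Lipschitz functions $\rho:\Omega\to[0,1]$, and let $\mathcal K\subset\mathcal D$ consist of the $1$-Lipschitz ones. The set $\mathcal K$ is complete in the supremum norm. By \eqref{eq:elliptic} and Lemma~\ref{lem:field}, we can fix $M$ so that $E[N-\rho]$ is admissible for $\rho\in\mathcal D$, and $|\nabla E[N-\rho]|\le M\delta^{-1/2}$ for $\rho\in\mathcal K$. For $\rho\in\mathcal D$ put
\[
\mathcal T\rho(x)=\int_{\R^d}F_{E[N-\rho]}(x,v)\,dv .
\]
By \eqref{eq:support}, the integral extends over a ball of volume $C\lambda^{-d}$. So $0\le\mathcal T\rho\le C\lambda^{-d}$, and Lemma~\ref{lem:compare} with \eqref{eq:elliptic} gives
\begin{equation}\label{eq:contract}
|\mathcal T\rho(x)-\mathcal T\rho'(x')|\le C\lambda^{1-d}\big(|x-x'|+\|\rho-\rho'\|_\infty\big),\qquad \rho\in\mathcal K,\quad \rho'\in\mathcal D .
\end{equation}
Since $d\ge2$, we have $C\lambda^{1-d}\le1/2$ for large $\lambda$. Thus $\mathcal T$ is a contraction of $\mathcal K$ into itself. Let $\rho$ be its fixed point.

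The function $f=F_{E[N-\rho]}$ satisfies $\rho_f=\rho$ and \eqref{eq:beam}. It is Lipschitz by Lemma~\ref{lem:compare} and constant along characteristics, so it solves the Vlasov equation. It equals $\psi$ on $\Gamma_-$, because $t_-\to0$ when $z$ approaches a point of $\Gamma_-$. Hence $f$ is a beam solution.

Let $f'$ be any beam solution. Then $\rho':=\rho_{f'}\in\mathcal D$ by \eqref{eq:beam}. A Lipschitz function annihilated by a $C^1$ vector field is constant on its integral curves, as one sees in flow-box coordinates. Therefore $f'=F_{E[N-\rho']}$ and $\mathcal T\rho'=\rho'$. Now \eqref{eq:contract} forces $\rho'=\rho$, and so $f'=f$.
\end{proof}

\section{Reconstruction of the doping profile}\label{sec:inverse}

Let $d\xi=|v\cdot n_x|\,dS(x)\,dv$ be the flux measure on $\Gamma_\pm$. The next formula is an averaged form of the one-particle asymptotics in \cite{Novikov,LLS}.

\begin{thm}\label{thm:formula}
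Let $N\in L^\infty(\Omega)$. For each large $\lambda$, let $f$ be a beam solution with a nonzero inflow $\psi\in\Sset$, and put $m=\int_{\Gamma_-}\psi\,d\xi>0$. Then
\begin{equation}\label{eq:formula}
\lim_{\lambda\to\infty}\ \frac{\lambda}{m}\left(\int_{\Gamma_+}vf\,d\xi-\int_{\Gamma_-}v\psi\,d\xi\right)=\int_0^LE[N](x_0+s\theta)\,ds .
\end{equation}
\end{thm}

\begin{proof}
Multiplying the Vlasov equation by $\chi\in C^1(\R^{2d})$ and integrating by parts, we get
\begin{equation}\label{eq:green}
\int_{\Gamma_+}\chi f\,d\xi-\int_{\Gamma_-}\chi\psi\,d\xi=\int_{\Omega\times\R^d}(v\cdot\nabla_x\chi+E_f\cdot\nabla_v\chi)\,f\,dx\,dv .
\end{equation}
The choices $\chi=1$ and $\chi=s$ give
\begin{equation}\label{eq:mass}
\int_{\Gamma_+}f\,d\xi=m,\qquad \int_{\Omega\times\R^d}(v\cdot\theta)f\,dx\,dv\le2Rm .
\end{equation}
Let $e(s)=E[N](x_0+s\theta)$ on $[0,L]$, extended continuously to $\R$, and let $G(s)=\int_0^se(t)\,dt$. We apply \eqref{eq:green} to the components of
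\[
\chi=\lambda v-G(s).
\]
Below, $o(1)$ refers to $\lambda\to\infty$ and is uniform on $\operatorname{supp}f$.

Consider the right side of \eqref{eq:green}. The function $E[N](x)-e(s)$ is continuous on the compact set $\overline\Omega$ and vanishes where $y=0$, so it is $o(1)$ by \eqref{eq:beam}. Also $\|E[\rho_f]\|_\infty\le C\|\rho_f\|_\infty\le C\lambda^{-d/2}$ and $v\cdot\theta=\lambda+o(1)$. Hence
\[
v\cdot\nabla_x\chi+E_f\cdot\nabla_v\chi=\lambda E_f(x)-(v\cdot\theta)\,e(s)=o(1)\,(v\cdot\theta).
\]
Since $(v\cdot\theta)f\ge0$, the right side is $o(1)\,m$ by \eqref{eq:mass}.

Consider the left side. A point $(x,v)\in\operatorname{supp}f$ with $x\in\partial\Omega$ has $x=x_0+o(1)$ or $x=x_1+o(1)$, again by \eqref{eq:beam} and compactness. In the first case $v\cdot n_x<0$, and in the second $v\cdot n_x>0$. So on $\operatorname{supp}f$ we have $G(s)=o(1)$ on $\Gamma_-$ and $G(s)=G(L)+o(1)$ on $\Gamma_+$. Both fluxes equal $m$, and \eqref{eq:green} becomes
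\[
\lambda\left(\int_{\Gamma_+}vf\,d\xi-\int_{\Gamma_-}v\psi\,d\xi\right)-m\,G(L)=o(1)\,m . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (Uniqueness result)}

\begin{proof}
Every line that meets $\Omega$ has the form $x_0+\R\theta$ with $x_0\in\partial\Omega$ and $\theta\cdot n_{x_0}<0$. For large $\lambda$, the nonzero function $\psi(z)=\big(\frac{c_0}{2\lambda}-|z-(x_0,p_0)|\big)_+$ belongs to $\Sset$. By hypothesis, the left side of \eqref{eq:formula} is the same for $N_1$ and $N_2$. Hence $H=E[N_1]-E[N_2]$, extended by zero outside $\Omega$, has integral zero over every line.

We conclude by the classical Fourier slice argument. Given $k\in\R^d$, choose a unit vector $\theta\perp k$. Then
\[
\widehat H(k)=\int_{\theta^\perp}\exp(-ik\cdot y)\int_\R H(y+s\theta)\,ds\,dy=0 .
\]
So $H=0$, and $N_1-N_2=-\operatorname{div}H=0$ in $\Omega$.
\end{proof}

\begin{rmk}
The proof uses one inflow for each $(x_0,p_0)$, and any nonzero element of $\Sset$ will do. Of the outflow it uses only the vector $\int_{\Gamma_+}v\,\Lambda_N(\psi)\,d\xi$.
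\end{rmk}

\end{document}
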